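\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}

\title[Green's function with critical lower order coefficients]{A short proof of the Gaussian bound for Green's function of parabolic equations with critical lower order coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Xu proved that the operator $Pu=\partial_t u-\Div(\bA\nabla u+\vec bu)+\vec c\cdot\nabla u+du$ has a Green's function with a global Gaussian bound in any cylinder $\bR\times\Omega$, provided that the lower order coefficients lie in critical mixed norm spaces, $d-\Div\vec b\ge0$, and $\Div(\vec b-\vec c)\ge0$.
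We give a short proof of this theorem.
The Gaussian bound is obtained from Nash's on-diagonal estimate and a weighted energy inequality by one application of the Cauchy--Schwarz inequality.
No local boundedness estimate, iteration, or Hardy--BMO duality is needed, and one argument covers all admissible exponents.
The constants are explicit and independent of the exponents.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Green's function of the parabolic operator
\[
Pu=\partial_t u-\Div(\bA\nabla u+\vec bu)+\vec c\cdot\nabla u+du
\]
in $\mathscr D=\bR\times\Omega$, with zero data on the lateral boundary.
Here $n\ge1$ and $\Omega\subset\bR^n$ is any open connected set, possibly the whole space.
We write $L_{p,q}$ for the Lebesgue space with exponent $p$ in $x$ and $q$ in $t$, the norm in $x$ being taken first.
The coefficients are real and measurable, and (H) stands for the following three hypotheses.
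\begin{enumerate}[({H}1)]
\item
For some $\nu\in(0,1)$, the matrix $\bA=(a^{ij})$ satisfies
\[
\bA\xi\cdot\xi\ge\nu\abs{\xi}^2\quad(\xi\in\bR^n),\qquad \sum_{i,j=1}^n\abs{a^{ij}}^2\le\nu^{-2}\qquad\text{in }\mathscr D.
\]
\item
For some $p,q\in[2,\infty]$ with $n/p+2/q=1$ and some $\Theta\ge0$,
\[
\vec b,\vec c\in L_{p,q}(\mathscr D),\qquad d\in L_{p/2,q/2}(\mathscr D),\qquad \norm{\vec b-\vec c}_{L_{p,q}(\mathscr D)}\le\Theta.
\]
\item
As distributions in $\mathscr D$, we have $d-\Div\vec b\ge0$ and $\Div(\vec b-\vec c)\ge0$.
\end{enumerate}

Kim and Xu \cite[Theorem~3.1]{KX} showed that under (H) there is a unique Green's function, and that
\[
\abs{G(t,x,s,y)}\le\frac{C}{(t-s)^{n/2}}\exp\left\{-\frac{\kappa\abs{x-y}^2}{t-s}\right\}\qquad(t>s,\ x,y\in\Omega)
\]
with $C=C(n,\nu,p,\Theta)$ and $\kappa=\kappa(n,\nu,\Theta)>0$.
Our aim is a simpler proof of their theorem.
It gives $C=C(n,\nu)$ and $\kappa=\kappa(\nu,\Theta)$.

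Let us recall the known routes to bounds of this kind, which go back to Nash \cite{Nash} and Aronson \cite{Aronson}.
The proof in \cite{KX} first establishes a local boundedness estimate by De Giorgi's iteration.
It then constructs $G$ by the compactness scheme of \cite{CDK,DK} and applies the exponential weights of Davies \cite{Davies}.
Each of these three stages treats $p>n$ and $p=n$ separately, the latter through BMO estimates.
Auscher and Egert \cite{AE} later gave a variational construction of the solution operators and proved $L_2$ off-diagonal estimates for them, but their pointwise bounds also rest on local boundedness.
The other common route is an iteration over the norms of $L_{2^k}$, as in Fabes and Stroock \cite{FS}.
For singular drifts, versions of it appear in \cite{Semenov,QX,FZ}; see also \cite{KiS}.

We need neither iteration.
Let $u$ be the solution with initial value $f$ at time $0$, where $\norm{f}_1=1$, and let $\ell$ be an affine function of $x$.
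Two short computations give
\[
\norm{u(t)}_2\le Nt^{-n/4},\qquad
\norm{e^{\ell}u(t)}_2\le2e^{K\abs{\nabla\ell}^2(t-\tau)}\norm{e^{\ell}u(\tau)}_2\quad(\tau\le t).
\]
We link them by $\norm{e^\ell u}_2^2\le\norm{u}_2\norm{e^{2\ell}u}_2$ at time $\tau=t/4$.
Doubling $\ell$ and dividing $t$ by four leaves $\abs{\nabla\ell}^2t$ unchanged.
So a certain finite supremum $M$ satisfies $M^2\le CM$, and the Gaussian bound follows.
Since this estimate is proved directly for smooth coefficients, the Green's function is then obtained as a weak limit of classical ones.

The principle that an on-diagonal bound and a weighted $L_2$ estimate imply a Gaussian bound is well known.
The closest predecessors of our argument are Grigor'yan's estimate of weighted $L_2$ norms of the heat kernel \cite{Grigoryan} and the interpolation argument of Hebisch and Saloff-Coste \cite{HS}, which was adapted to time dependent chains in \cite{DHZ}.
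Other approaches are in \cite{CS} and, starting from pointwise exponential decay, in \cite{DKL}.
Absorbing a supremum over time is the device of Coulhon's extrapolation lemma \cite{Coulhon}, and our estimate of the drift is an instance of Semenov's multiplicative form-boundedness \cite{Semenov}.
What we add is the one-step form of the argument in Lemma~\ref{lem_key}, and a treatment of all exponents in (H2) at once.

Section~\ref{sec_pre} contains the definitions and the energy inequalities.
The theorem is stated in section~\ref{sec_main} and proved in section~\ref{sec_proof}.
The uniqueness of weak solutions, which takes some care when $n=p=2$, is proved in section~\ref{sec_uniq}.

\section{Preliminaries}\label{sec_pre}

\subsection{Notation and function spaces}
We write $\norm{\cdot}_m$ for the norm of $L_m(\Omega)$, $m'$ for the exponent conjugate to $m$, and $u(t)$ for $u(t,\cdot)$.
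Throughout,
\[
\vec w=\vec b-\vec c,\qquad \frac1r=\frac12+\frac1p,\qquad K=\frac{3}{\nu^3}+\frac{\Theta^2}{\nu}.
\]
Thus $1\le r\le2\le r'$.
The closure of $C_c^\infty(\Omega)$ in $W^1_2(\Omega)$ is denoted by $\mathring W^1_2(\Omega)$, and
\[
\mathring V^{1,0}_2((s,T)\times\Omega)=C([s,T];L_2(\Omega))\cap L_2((s,T);\mathring W^1_2(\Omega)),
\]
with the norm $\sup_t\norm{u(t)}_2+\norm{\nabla u}_{L_2((s,T)\times\Omega)}$.
For $T=\infty$ we require membership for every finite $T$, and finiteness of this norm on $(s,\infty)$.

\subsection{Embedding inequalities}
We use only the Gagliardo--Nirenberg inequality $\norm{\phi}_{n'}\le\frac12\norm{\nabla\phi}_1$ for $\phi\in W^1_1(\bR^n)$, which holds for all $n\ge1$; see \cite{Nirenberg}.
Taking $\phi=v^2$ with $v\in\mathring W^1_2(\Omega)$, we get
\[
\norm{v^2}_{n'}\le\norm{v}_2\norm{\nabla v}_2.
\]
Put $\theta=n/p\in[0,1]$.
H\"older's inequality gives $\norm{v^2}_{p'}\le\norm{v^2}_1^{1-\theta}\norm{v^2}_{n'}^\theta$ and $\norm{v}_2^{n+1}\le\norm{v}_1\norm{v^2}_{n'}^{n/2}$.
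Hence
\begin{align}
\norm{v^2}_{p'}&\le\norm{v}_2^{2-\theta}\norm{\nabla v}_2^{\theta},\label{eq_gn}\\
\norm{v}_2^{2+4/n}&\le\norm{v}_1^{4/n}\norm{\nabla v}_2^2.\label{eq_nash}
\end{align}
The second of these is Nash's inequality.

\subsection{Weak solutions}
Let $f\in L_2(\Omega)$.
As in \cite{KX}, a function $u\in\mathring V^{1,0}_2((s,T)\times\Omega)$ is a weak solution of
\begin{equation}\label{eq_cauchy}
Pu=0\ \text{ in }(s,T)\times\Omega,\qquad u(s)=f,
\end{equation}
if for every $t\in[s,T]$ and every $\phi\in C^1_c([s,T]\times\Omega)$ we have
\begin{equation}\label{eq_weak}
\int_\Omega u(t)\phi(t)+\int_s^t\!\!\int_\Omega\bigl(-u\,\partial_t\phi+(\bA\nabla u+\vec bu)\cdot\nabla\phi+(\vec c\cdot\nabla u+du)\phi\bigr)=\int_\Omega f\phi(s).
\end{equation}
The existence of the integrals is part of the definition.
That is, $du$ must be integrable on compact subsets of $[s,T]\times\Omega$.
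For $T=\infty$ we ask this on each finite interval.

\begin{lemma}\label{lem_uniq}
Under (H), the problem \eqref{eq_cauchy} has at most one weak solution.
\end{lemma}

The proof is deferred to section~\ref{sec_uniq}.

We shall twice use the Steklov averages $z_\varepsilon(t)=\varepsilon^{-1}\int_{t-\varepsilon}^tz(\tau)\,d\tau$; cf.\ \cite[Chapter~III]{LSU}.
Suppose that $z\in L_{2,\infty}$, $\vec g\in L_2$, and $h\in L_{r,1}$ on $(-\infty,T)\times\Omega$, and that $\partial_tz\le\Div\vec g+h$ there in the sense of distributions.
Then, for almost every $t$,
\begin{equation}\label{eq_steklov}
\int_\Omega\partial_tz_\varepsilon(t)\,\phi\le\int_\Omega\bigl(-\vec g_\varepsilon(t)\cdot\nabla\phi+h_\varepsilon(t)\phi\bigr)
\end{equation}
for all bounded nonnegative $\phi\in\mathring W^1_2(\Omega)$.
Indeed, this holds for nonnegative $\phi\in C_c^\infty(\Omega)$, and it passes to bounded $W^1_2$ limits because $h_\varepsilon(t)\in L_r\subset L_1+L_2$.
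If $\partial_tz=\Div\vec g+h$, then \eqref{eq_steklov} is an equality and $\phi$ may have any sign.
Note also that $\vec g_\varepsilon\to\vec g$ in $L_2$ and $h_\varepsilon\to h$ in $L_{r,1}$ as $\varepsilon\to0$.

\subsection{Energy inequality}
We call $P$ \emph{regular} if $\Omega$ is bounded and smooth, the coefficients are smooth in $\bR\times\overline\Omega$, (H1) and (H2) hold, and
\begin{equation}\label{eq_sym}
d-\Div\vec b\ge0,\qquad d-\Div\vec c\ge0.
\end{equation}
Condition \eqref{eq_sym}, which is the one used in the elliptic paper \cite{KS}, follows from (H3).
Its advantage is symmetry: the adjoint
\[
P^*v=-\partial_tv-\Div(\bA^{\mathsf T}\nabla v+\vec cv)+\vec b\cdot\nabla v+dv
\]
of a regular operator becomes, after reversing time, a regular operator with the same $\nu$ and $\Theta$.

For regular $P$ we use the classical theory; see \cite[Chapters~2 and~3]{Friedman} or \cite[Chapter~IV]{LSU}.
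For $f\in C_c^\infty(\Omega)$, the problem \eqref{eq_cauchy} has a solution that is smooth up to the boundary.
It equals $\int_\Omega G(t,x,s,y)f(y)\,dy$, where the classical Green's function $G$ is nonnegative and continuous for $t>s$.
If $v$ solves the backward problem $P^*v=0$, $v(t)=g\in C_c^\infty(\Omega)$ with zero lateral data, then integration by parts shows that
\begin{equation}\label{eq_dual}
\int_\Omega u(t)g=\int_\Omega u(\tau)v(\tau)\qquad(s\le\tau\le t).
\end{equation}

\begin{lemma}\label{lem_energy}
Let $P$ be regular, let $f\in C_c^\infty(\Omega)$, and let $u$ solve \eqref{eq_cauchy}.
Then for $t\ge s$,
\begin{equation}\label{eq_basic}
\norm{u(t)}_\infty\le\norm{f}_\infty,\qquad\norm{u(t)}_1\le\norm{f}_1,\qquad\frac{d}{dt}\norm{u}_2^2+2\nu\norm{\nabla u}_2^2\le0.
\end{equation}
Moreover, for every affine function $\ell=\ell(x)$,
\begin{equation}\label{eq_weight}
\norm{e^\ell u(t)}_2\le2e^{K\abs{\nabla\ell}^2(t-\tau)}\norm{e^\ell u(\tau)}_2\qquad(s\le\tau\le t).
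\end{equation}
\end{lemma}

\begin{proof}
In non-divergence form, the zeroth order coefficient of $P$ is $d-\Div\vec b\ge0$.
So the first inequality in \eqref{eq_basic} is the maximum principle.
The same inequality for $P^*$, together with \eqref{eq_dual} at $\tau=s$, gives the second.

Let $\xi=\nabla\ell$ and $v=e^\ell u$.
Multiplying the equation by $e^{2\ell}u$ and integrating by parts, we find
\[
\frac12\frac d{dt}\norm{v}_2^2=-\int_\Omega\bA(\nabla v-v\xi)\cdot(\nabla v+v\xi)-\int_\Omega\bigl(d-\tfrac12\Div(\vec b+\vec c)\bigr)v^2-\int_\Omega(\vec w\cdot\xi)v^2.
\]
The middle integral is nonnegative by \eqref{eq_sym}.
The choice $\ell=0$ now gives the last inequality in \eqref{eq_basic}.

For general $\ell$, write $X=\norm{v(t)}_2$ and $Y=\norm{\nabla v(t)}_2$.
Put $\rho(t)=(\norm{\vec w(t)}_p/\Theta)^q$ if $q<\infty$ and $\Theta>0$, and $\rho=0$ otherwise.
Then $\int_\bR\rho\le1$.
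Since $1-\theta=2/q$, we have $\norm{\vec w(t)}_p\le\Theta\rho^{(1-\theta)/2}$ in all cases, with the convention $0^0=1$.
So \eqref{eq_gn} yields
\begin{equation}\label{eq_drift}
\Bigl|\int_\Omega(\vec w\cdot\xi)v^2\Bigr|\le\Theta\abs{\xi}X(\sqrt\rho\,X)^{1-\theta}Y^\theta\le\Theta\abs{\xi}X(\sqrt\rho\,X+Y).
\end{equation}
By (H1) and Young's inequality,
\begin{align*}
\frac12\frac d{dt}X^2&\le-\nu Y^2+\Bigl(\frac2\nu+\Theta\Bigr)\abs{\xi}XY+\frac{\abs{\xi}^2}{\nu}X^2+\Theta\abs{\xi}\sqrt\rho\,X^2\\
&\le\Bigl(K\abs{\xi}^2+\frac\rho2\Bigr)X^2.
\end{align*}
Gronwall's inequality gives \eqref{eq_weight}, as $e^{1/2}<2$.
\end{proof}

\section{Main results}\label{sec_main}

For $t>0$ and $x\in\bR^n$, set
\[
\Gamma(t,x)=16\Bigl(\frac{8n}{\nu t}\Bigr)^{n/2}\exp\left\{-\frac{\abs{x}^2}{8Kt}\right\}.
\]

\begin{theorem}\label{thm_main}
Assume (H).
There is a Borel function $G(t,x,s,y)$ on $\mathscr D\times\mathscr D$, vanishing for $t<s$, with the following property.
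For every $s\in\bR$ and $f\in L_2(\Omega)$, the function
\begin{equation}\label{eq_rep}
u(t,x)=\int_\Omega G(t,x,s,y)f(y)\,dy\qquad(t>s,\ x\in\Omega)
\end{equation}
is the unique weak solution in $\mathring V^{1,0}_2((s,\infty)\times\Omega)$ of the problem $Pu=0$, $u(s)=f$.
The Green's function $G$ is unique, in the sense that for every $t>s$ this property determines it for almost all $(x,y)$.
For all $t>s$ and all $x,y\in\Omega$,
\begin{equation}\label{eq_gauss}
0\le G(t,x,s,y)\le\Gamma(t-s,x-y).
\end{equation}
\end{theorem}

\begin{remark}
The size of the lower order coefficients enters \eqref{eq_gauss} only through \eqref{eq_drift}.
This recovers the variant for $p=n$ noted in \cite{KX}, in which $\Theta$ bounds only the norm of $\vec w1_{\mathscr D}$ in $L_\infty(\mathrm{BMO}^{-1})$.
Such a bound survives mollification.
By Hardy--BMO duality and the inequality $\norm{\nabla(v^2)}_{\mathscr H^1}\le C_n\norm{v}_2\norm{\nabla v}_2$ of \cite[Proposition~3.2]{QX}, it bounds the left side of \eqref{eq_drift} by $C_n'\Theta\abs{\xi}XY$.
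On the other hand, we rely on the maximum principle, so we make no claim about systems.
\end{remark}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\subsection{Gaussian estimates}
In this subsection $P$ is regular, and $N=(n/4\nu)^{n/4}$.

\begin{lemma}\label{lem_key}
Let $u$ solve \eqref{eq_cauchy}, where $f\in C_c^\infty(\Omega)$ and $\norm{f}_1=1$.
If $\ell$ is affine and $\ell\le0$ on $\supp f$, then
\[
\norm{e^\ell u(s+T)}_2\le2^{n+2}NT^{-n/4}e^{2K\abs{\nabla\ell}^2T}\qquad(T>0).
\]
\end{lemma}

\begin{proof}
We may take $s=0$.
By \eqref{eq_nash} and \eqref{eq_basic}, the function $y(t)=\norm{u(t)}_2^2$ satisfies $y'\le-2\nu y^{1+2/n}$.
Thus $(y^{-2/n})'\ge4\nu/n$ as long as $y>0$, and we obtain Nash's bound
\begin{equation}\label{eq_diag}
\norm{u(t)}_2\le Nt^{-n/4}.
\end{equation}
Now fix $T$ and define
\[
\ell_t=\sqrt{T/t}\;\ell,\qquad M=\sup_{0<t\le T}t^{n/4}\norm{e^{\ell_t}u(t)}_2,\qquad L=2e^{K\abs{\nabla\ell}^2T}.
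\]
Since $\abs{\nabla\ell_t}^2t=\abs{\nabla\ell}^2T$, the inequality \eqref{eq_weight} gives
\[
\norm{e^{\ell_t}u(t)}_2\le L\norm{e^{\ell_t}u(\tau)}_2\qquad(0\le\tau\le t).
\]
Taking $\tau=0$ and using $\ell_t\le0$ on $\supp f$, we see that $M\le LT^{n/4}\norm{f}_2<\infty$.
Next take $\tau=t/4$, so that $2\ell_t=\ell_{t/4}$.
By the Cauchy--Schwarz inequality and \eqref{eq_diag},
\[
\norm{e^{\ell_t}u(t)}_2^2\le L^2\norm{u(t/4)}_2\,\norm{e^{\ell_{t/4}}u(t/4)}_2\le L^2NM(t/4)^{-n/2}.
\]
Hence $M^2\le2^nL^2NM$, that is, $M\le2^nL^2N$.
At $t=T$ this is the assertion.
\end{proof}

We now prove \eqref{eq_gauss} for the classical Green's function.
Fix $x,y\in\Omega$, $t>s$, and $\xi\in\bR^n$, and put $T=(t-s)/2$.
Let $f$ and $g$ be smooth probability densities supported in small balls $B_\varepsilon(y)$ and $B_\varepsilon(x)$, and let $u$ and $v$ be as in \eqref{eq_dual}.
The affine functions
\[
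\ell_1(z)=\xi\cdot(z-y)-\varepsilon\abs{\xi},\qquad\ell_2(z)=\xi\cdot(x-z)-\varepsilon\abs{\xi}
\]
are nonpositive on $\supp f$ and $\supp g$, respectively, and their sum is constant.
Using \eqref{eq_dual} at $\tau=s+T$, and Lemma~\ref{lem_key} for $P$ and for $P^*$, we get
\[
e^{\xi\cdot(x-y)-2\varepsilon\abs{\xi}}\int_\Omega u(t)g\le\norm{e^{\ell_1}u(\tau)}_2\norm{e^{\ell_2}v(\tau)}_2\le4^{n+2}N^2T^{-n/2}e^{4K\abs{\xi}^2T}.
\]
As $\varepsilon\to0$, the integral tends to $G(t,x,s,y)$.
The choice $\xi=(x-y)/(8KT)$ gives \eqref{eq_gauss}.

\subsection{Construction of the Green's function}
Now assume only (H).
Exhaust $\Omega$ by an increasing sequence of smooth bounded domains $\Omega_k\Subset\Omega$.
Mollify all the coefficients in $(t,x)$ with a nonnegative kernel of radius less than $\min\{1/k,\operatorname{dist}(\Omega_k,\partial\Omega)\}$.
This preserves (H) in $\bR\times\Omega_k$, with the same $\nu$ and $\Theta$.
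So we obtain regular operators $P_k$, whose Green's functions $G_k$, extended by zero, satisfy \eqref{eq_gauss}.
The mollifications of $\bA$, $\vec b$, $\vec c$ converge in $L_{2,\mathrm{loc}}(\mathscr D)$, and those of $d$ converge in $L_{1,\mathrm{loc}}(\mathscr D)$.

\subsubsection{Smooth initial data}
Let $f\in C_c^\infty(\Omega)$.
For large $k$, let $u_k$ solve $P_ku_k=0$, $u_k(s)=f$ in $(s,\infty)\times\Omega_k$, and extend it by zero outside $\Omega_k$.
By \eqref{eq_basic}, a subsequence converges weakly* in $L_\infty$, and weakly in $L_2((s,T);\mathring W^1_2(\Omega))$ for every $T<\infty$.
The limit $u$ is bounded and satisfies
\begin{equation}\label{eq_limit}
\norm{u}_{L_{2,\infty}((s,\infty)\times\Omega)}\le\norm{f}_2,\qquad2\nu\norm{\nabla u}_{L_2((s,\infty)\times\Omega)}^2\le\norm{f}_2^2.
\end{equation}
Put $\vec g=\bA\nabla u+\vec bu$ and $h=-\vec c\cdot\nabla u-du$ for $t>s$, and set $u=f$, $\vec g=0$, $h=0$ for $t<s$.
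In the weak formulation for $u_k$, every coefficient converges strongly in the space dual to that in which $u_k$ or $\nabla u_k$ converges weakly.
Passing to the limit, we obtain $\partial_tu=\Div\vec g+h$ in $\mathscr D$.

We check that $u$ is continuous in time.
Being bounded and in $L_{2,\infty}$, it lies in $L_{r',\infty}$.
By H\"older's inequality, $\vec g\in L_2$ and $h\in L_{r,1}$ on $(-\infty,T)\times\Omega$.
Subtract the equalities \eqref{eq_steklov} for $u_\varepsilon$ and $u_\delta$, take $\phi=(u_\varepsilon-u_\delta)(t)$, and integrate from $s$, where both averages equal $f$.
With all norms on the right taken over $(s,T)\times\Omega$, this gives
\begin{multline*}
\frac12\max_{s\le t\le T}\norm{(u_\varepsilon-u_\delta)(t)}_2^2\le\norm{\vec g_\varepsilon-\vec g_\delta}_{L_2}\norm{\nabla(u_\varepsilon-u_\delta)}_{L_2}\\
+\norm{h_\varepsilon-h_\delta}_{L_{r,1}}\norm{u_\varepsilon-u_\delta}_{L_{r',\infty}},
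\end{multline*}
which tends to zero as $\varepsilon,\delta\to0$.
Thus $u\in C([s,T];L_2(\Omega))$ and $u(s)=f$.
Cutting off the test function in time, we obtain \eqref{eq_weak} for every $t$, so $u$ is a weak solution.

Comparing \eqref{eq_weak} for $u_k$ and for $u$, with $\phi$ independent of time, shows that $u_k(t)\to u(t)$ weakly in $L_2(\Omega)$ for every $t$.
By Lemma~\ref{lem_uniq}, this holds for the whole sequence.

\subsubsection{The kernel}
Fix $t>s$.
The functions $G_k(t,\cdot,s,\cdot)$ are uniformly bounded, and we have just seen that their integrals against $g(x)f(y)$ converge for all $f,g\in C_c^\infty(\Omega)$.
Hence they converge weakly* in $L_\infty(\Omega\times\Omega)$.
To choose a representative of the limit, define
\[
G(t,x,s,y)=\limsup_{j\to\infty}\,\lim_{k\to\infty}\frac1{\abs{B_{1/j}}^2}\int_{B_{1/j}(x)}\int_{B_{1/j}(y)}G_k(t,x',s,y')\,dy'dx'
\]
for $t>s$, and $G=0$ for $t\le s$.
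This is a Borel function, and it satisfies \eqref{eq_gauss} at every point.
For each $t>s$ it agrees almost everywhere with the weak* limit, by Lebesgue's differentiation theorem.
So \eqref{eq_rep} gives the weak solution whenever $f\in C_c^\infty(\Omega)$.

\subsubsection{General initial data}
By \eqref{eq_gauss} and \eqref{eq_limit}, the linear map $f\mapsto u$ defined by \eqref{eq_rep} is bounded from $L_2(\Omega)$ into $\mathring V^{1,0}_2((s,\infty)\times\Omega)$.
To extend \eqref{eq_weak} to all $f\in L_2(\Omega)$ by density, it remains to check that $\iint du\,\phi$ exists and depends continuously on $f$.
If $p\ge4$, this is clear, since $d$ is then locally in $L_{2,1}$.
If $p<4$, we apply Young's convolution inequality to \eqref{eq_gauss} and use $(q/2)'=p/n$ to get
\[
\norm{u(t)}_{(p/2)'}^{(q/2)'}\le C(t-s)^{p/4-1}\norm{f}_2^{(q/2)'}.
\]
The right side is integrable over $(s,T)$, and so $\norm{du}_{L_1((s,T)\times\Omega)}\le C_T\norm{f}_2$.

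Finally, Lemma~\ref{lem_uniq} shows that $u$ is the only weak solution.
Consequently any two Green's functions define the same integral operator for each $t>s$, and they agree for almost all $(x,y)$.
\qed

\section{Proof of Lemma \ref{lem_uniq}}\label{sec_uniq}

Unless $n=p=2$, the lemma follows in the usual way by testing the equation with $u$; see \cite[\S2]{KX}.
When $n=p=2$, we know only that $\vec b(t)\in L_2$ and $d(t)\in L_1$, and $u$ need not be an admissible test function.
We therefore use bounded test functions, in the manner of Kato's inequality \cite{Kato}.
The argument is valid for all exponents.

By linearity, let $u$ be a weak solution with $f=0$, where $T<\infty$.
Extend it by zero to $Q=(-\infty,T)\times\Omega$, and set
\[
F(\sigma)=\sqrt{1+\sigma^2}-1,\qquad z=F(u).
\]
We have $0\le F(\sigma)\le\abs{\sigma}$, $\abs{F'(\sigma)}\le\min(1,\abs{\sigma})$, $\sigma F'(\sigma)\ge0$, and $0<F''\le1$.
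In particular, $z\in\mathring V^{1,0}_2((s,T)\times\Omega)$.

\subsection{The function $z$ is a subsolution}
For $\psi$ with compact support in $Q$, $\psi,\nabla\psi\in L_2$, and $d\psi\in L_1$, put
\[
\mu(\psi)=\int_Q(\vec b\cdot\nabla\psi+d\psi).
\]
If $\psi\ge0$, then $\mu(\psi)\ge0$.
To see this, apply $d-\Div\vec b\ge0$ to mollifications of $\min(\psi,\lambda)$, and let $\lambda\to\infty$.
In this notation the equation reads
\begin{equation}\label{eq_mu}
\int_Q\bigl(-u\,\partial_t\phi+\bA\nabla u\cdot\nabla\phi-\phi\,\vec w\cdot\nabla u\bigr)=-\mu(u\phi),\qquad\phi\in C_c^\infty(Q).
\end{equation}

Let $0\le\zeta\in C_c^\infty(Q)$, and let $\eta_\varepsilon$ be an even nonnegative mollifier in $(t,x)$.
We take $\phi=\phi^\varepsilon:=\eta_\varepsilon*\bigl(\zeta F'(\eta_\varepsilon*u)\bigr)$ in \eqref{eq_mu}.
As $\varepsilon\to0$, we have $\phi^\varepsilon\to\zeta F'(u)$ in $L_2$, together with the spatial gradients.
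Also, $\abs{\phi^\varepsilon}\le\chi$ for a fixed $\chi\in C_c^\infty(Q)$.
The first term in \eqref{eq_mu} equals $-\int_QF(\eta_\varepsilon*u)\,\partial_t\zeta$.
Therefore the left side converges to
\[
\int_Q\bigl(-z\,\partial_t\zeta+\bA\nabla z\cdot\nabla\zeta-\zeta\,\vec w\cdot\nabla z+\zeta F''(u)\bA\nabla u\cdot\nabla u\bigr).
\]
For the right side, let $[u]_\lambda=\max(-\lambda,\min(u,\lambda))$.
The positivity of $\mu$ gives
\[
\mu(u\phi^\varepsilon)\ge\mu\bigl([u]_\lambda\phi^\varepsilon\bigr)-\mu\bigl((\abs{u}-\lambda)_+\chi\bigr).
\]
Since $[u]_\lambda$ is bounded, the first term on the right tends to $\mu([u]_\lambda\zeta F'(u))\ge0$ as $\varepsilon\to0$.
The second tends to zero as $\lambda\to\infty$, by dominated convergence.
Thus $\liminf_{\varepsilon\to0}\mu(u\phi^\varepsilon)\ge0$.
Dropping the nonnegative term containing $F''$, we conclude that
\[
\partial_tz\le\Div(\bA\nabla z)+\vec w\cdot\nabla z\quad\text{in }Q.
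\]

\subsection{The function $z$ vanishes}
Apply \eqref{eq_steklov} with $\vec g=\bA\nabla z\in L_2$, $h=\vec w\cdot\nabla z\in L_{r,1}$, and $\phi=F'(z_\varepsilon(t))\ge0$.
Integrate from $s$ to $t$ and let $\varepsilon\to0$.
The functions $F'(z_\varepsilon)$ converge to $F'(z)$ in $L_2((s,T);\mathring W^1_2(\Omega))$.
They are bounded in $L_{r',\infty}$, so they also converge weakly* in that space.
We obtain
\[
\int_\Omega F(z(t))+\int_s^t\!\!\int_\Omega F''(z)\bA\nabla z\cdot\nabla z\le\int_s^t\!\!\int_\Omega F'(z)\,\vec w\cdot\nabla z.
\]
For almost every $\tau$, we have $\vec w(\tau)\in L_p\subset L_2+L_\infty$ and $\Div\vec w(\tau)\ge0$ in $\Omega$.
For such $\tau$ and $\phi\in C_c^\infty(\Omega)$,
\[
\int_\Omega F'(\phi)\,\vec w(\tau)\cdot\nabla\phi=\int_\Omega\vec w(\tau)\cdot\nabla F(\phi)\le0.
\]
The map $\phi\mapsto F'(\phi)\vec w(\tau)$ is continuous from $L_2$ to $L_2$, so this inequality extends to all $\phi\in\mathring W^1_2(\Omega)$, and in particular to $\phi=z(\tau)$.
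It follows that $\int_\Omega F(z(t))\le0$ for every $t$.
Hence $z=0$, and so $u=0$.
\qed

\end{document}
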